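\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Seeds}{\mathsf{Seeds}}

\begin{document}

\title{An algorithm to calculate the conductivity of critical strips\\
without scanning or storing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give an exact algorithm for the random resistor problem at the
percolation threshold in strips and bars of width $L$. Its memory is
$L^{o(1)}$, smaller than any power of $L$. On the triangular lattice its
expected time per slice is at most $L^{3/4+o(1)}$, less than is needed just
to grow the spanning clusters. On the cubic lattice it has the time exponent
of cluster growth, numerically $1.52$. The bounds are proved from known
estimates of crossing probabilities.
\end{abstract}
\maketitle

\section*{Introduction}

The cost of solving a critical random resistor network has been lowered in
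several stages. The transfer-matrix (TM) method \cite{DV} sweeps a long
strip and keeps a dense matrix attached to its last slice. Babalievski
\cite{Bab} restricted this matrix to the spanning clusters. He measured
times per slice $\sim L^{1.64}$ in two dimensions (2D) and $\sim L^{2.40}$
in three (3D). His matrices have about $L^{1.79}$ and $L^{3}$ elements, and
an array of cluster labels must be stored as well.

Node elimination \cite{Fog,Clerc,KF} and, in 2D, bond propagation \cite{FL}
are the main direct alternatives. Grassberger \cite{Gra} found it fastest to
extract the backbone of an $L\times L$ sample, in time $L^{91/48}$, and then
to apply bond propagation, in time roughly $L^2$. Iterative solvers of
nearly linear cost are now known too \cite{ST,KM}. If one grows only the
clusters which touch an electrode \cite{Leath} and passes them to such a
solver, one gets an approximate conductance in time $L^{d_f-1}$ per slice
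and memory $L^{d_f}$, where $d_f$ is the cluster dimension. This is the best
time scaling that I can assemble from the literature.

All these methods visit at least the whole spanning cluster, and all store a
power of $L$ numbers. There are solvers with nearly logarithmic memory
\cite{MRSV}, but they do not come with a nearly linear time bound.

In this paper I remove the power-law memory in 2D and in 3D. In 2D the same
algorithm also leaves most of the spanning cluster unvisited, and the time
exponent drops from $d_f-1=43/48$ to $3/4$.

Several ingredients are borrowed. Eliminating the nodes between small
separating sets is nested dissection \cite{George}. Fricke and Janke
\cite{FJ} used the fact that critical clusters have few links on every
scale to enumerate self-avoiding walks, and Paul and Stanley \cite{PS}
proposed a related decomposition for resistances. Recomputing local parts
of a graph or of a partition on demand is a standard device
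\cite{MRSV,HKNO}. Hull walks \cite{ZCS} have been applied to backbones
before \cite{RH,YT}. What is new here is an exact decimation which can be
recomputed locally at subpolynomial overhead, its combination with a
small-memory hull test for dead ends, and the resulting bounds.

\section{The node-elimination approach}

Let $\Omega=\{1,\dots,M\}\times\{1,\dots,L\}^{d-1}$ with $M\ge L$, and let
$n=ML^{d-1}$. In 2D I consider critical site percolation on the square or
triangular lattice, the latter drawn as $\mathbb Z^2$ with one family of
diagonals. In 3D I consider critical bond or site percolation on the cubic
lattice; in the bond model all sites count as occupied. Conducting bonds are
unit resistors. Further unit resistors join the occupied sites with last
coordinate $1$ to the bottom electrode, and those with last coordinate $L$
to the top one. The task is to find the conductance $\Sigma$ between the
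electrodes.

The state of any site or bond can be looked up at unit cost, as often as
needed. In a simulation it would be a pseudo-random function of the
coordinates, as in Ref.~\cite{PZS}. An arithmetic operation takes unit time
and a number takes one word. Rounding is treated in Sec.~III\,C.

A node $w$ with conductances $c_{iw}$ is eliminated by the star-mesh rule
\begin{equation}\label{e:star}
c'_{ij}=c_{ij}+\frac{c_{iw}c_{jw}}{\sum_l c_{lw}},\qquad i\ne j,
\end{equation}
which preserves the response at the remaining nodes. An isolated node is
simply dropped. The drawback of Eq.~(\ref{e:star}) is that the remaining
nodes become densely connected. In the TM order they fill a cross-section of
the clusters. A critical cluster, however, has far smaller cuts than its
flat sections, as follows from the first of two known properties.

Distances are taken in the maximum norm, and $B(x,r)$ is the ball of radius
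$r$ about $x$. The letter $C$ denotes constants which may change from line
to line.

\begin{quote}
(P1) There is an integer $\lambda\ge2$ such that, for all $r\ge1$, a
conducting path joins $B(x,r)$ to the exterior of $B(x,\lambda r)$ with
probability at most $1/2$.
\end{quote}

In 2D this follows from the Russo-Seymour-Welsh (RSW) estimates
\cite{Kesten}. For bond percolation on the cubic lattice it follows from
Theorem 1.1 of the recent preprint of Guo, Li and Zeng \cite{GLZ}, which
builds on Ref.~\cite{Feng}: the probability of a crossing from radius $r$ to
radius $R$ is at most $C(r/R)^\kappa$ for some $\kappa>0$ and all
$1\le r\le R$. For site percolation on the cubic lattice I take (P1) as an
assumption.

\begin{quote}
(P2) In 2D there is $\alpha\in(0,1)$ such that, for all $1\le r\le R$, each
of the following events has probability at most $C(r/R)^\alpha$: the annulus
with radii $r$ and $R$ is crossed by two disjoint occupied paths; it is
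crossed by an occupied path and by a vacant path of the matching lattice.
\end{quote}

On the triangular lattice every $\alpha<1/4$ is allowed. For the second
event this is due to Smirnov and Werner \cite{SW} (see also
Ref.~\cite{SS}), and the first event is no more likely than the second
\cite{BN}. On the square lattice the RSW estimates give some $\alpha>0$, and
universality predicts the same limit $1/4$.

Put $N=\lceil6\log_2n\rceil$ and call a sample \emph{regular} if the
following two conditions hold.

\begin{quote}
(R1) For every $x\in\Omega$ and integer $1\le r\le L$, some set of at most
$N$ sites meets all conducting paths from $B(x,r)$ to the exterior of
$B(x,\lambda r)$.

(R2) No cluster in $\Omega$ is longer than $3\lambda L(N+1)$.
\end{quote}

If (R1) fails for given $x$ and $r$, Menger's theorem gives $N$ disjoint
crossings. By (P1) and the van den Berg-Kesten inequality \cite{BK} this has
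probability at most $2^{-N}$. For (R2), take the points
$x_i=(3\lambda Li,1,\dots,1)$. The balls $B(x_i,\lambda L+1)$ are disjoint,
and $B(x_i,L)$ contains a whole slice of $\Omega$. A cluster violating (R2)
therefore crosses $N$ consecutive, independent annuli, which has probability
at most $M2^{-N}$. Hence
\begin{equation}\label{e:reg}
\mathrm{Prob}(\text{the sample is not regular})\le2n^22^{-N}\le2n^{-4}.
\end{equation}

\section{The recursive algorithm}

The decimation is described in Sec.~II\,A and the removal of dead ends in
Sec.~II\,B. They are put together in Sec.~II\,C. Regularity will be needed
only for the cost, not for the correctness of the result.

Throughout, $L$ is large and $\ln\ln M=o(\ln L)$, which allows strips longer
than any power of $L$. Set
\begin{equation}\label{e:par}
K=\left\lceil(\ln L/\ln N)^{1/3}\right\rceil,\qquad
b=\lfloor L^{1/(K+1)}\rfloor,\qquad \ell_k=b^k .
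\end{equation}
Then $\ln b\sim K^2\ln N\sim(\ln L)^{2/3}(\ln N)^{1/3}$. Thus $b\to\infty$,
$b=L^{o(1)}$ and $\ell_{K+1}\le L\le2\ell_{K+1}$. I write $X\lesssim Y$ for
$X\le b^CY$. The purpose of the choice (\ref{e:par}) is that
\begin{equation}\label{e:small}
(CN)^{K(K+1)}\lesssim1 .
\end{equation}
The \emph{$k$-cells} are the translates of $\{1,\dots,\ell_k\}^d$ by vectors
of $\ell_k\mathbb Z^d$. The corner of a cell $Q$ with the smallest
coordinates is denoted by $x_Q$.

\subsection{Conductance calculations}

Let $H$ be a subnetwork of the sample with the same conductance $\Sigma$. In
3D it is the whole sample, and in 2D it will be defined in Sec.~II\,B. I
construct networks $G_0=H,G_1,\dots,G_K$ with node sets
$V_0\supset V_1\supset\dots\supset V_K$. The electrodes belong to all these
networks but are not called nodes. Paths and connected components never pass
through an electrode.

Given $G_{k-1}$, put $U_Q=B(x_Q,2\lambda\ell_k)$ for each $k$-cell $Q$. A
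node in $U_Q$ is an \emph{exit} if $G_{k-1}$ joins it to a node outside
$U_Q$. The network $G_k$ is defined in three steps.

\begin{quote}
(i) For each $Q$ and each component $D$ of $G_{k-1}$ restricted to $U_Q$,
choose a smallest set $S(Q,D)\subset D$ which meets all paths in $D$ from
$Q$ to an exit. Use a fixed maximum-flow routine with the nodes in
lexicographic order, so that the choice depends only on $Q$, $D$ and the
resistors at the nodes of $D$.

(ii) Let $V_k$ be the union of all the sets $S(Q,D)$. Call the components of
$G_{k-1}$ restricted to $V_{k-1}\setminus V_k$ the \emph{pieces}.

(iii) Treat each piece, with the resistors leaving it, as a separate
circuit, and eliminate its nodes by Eq.~(\ref{e:star}). Add the resulting
resistors in parallel to those of $G_{k-1}$ which touch no piece.
\end{quote}

Every $G_k$ has conductance $\Sigma$. The construction is local in the
following two senses.

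(A) \emph{A piece which meets $Q$ lies in $U_Q$, together with all nodes
adjacent to it.} Otherwise the piece would contain a path from $Q$ to an
exit. Stopped at its first exit, this path would lie in one component $D$
and avoid $S(Q,D)$. In particular, a piece together with its adjacent nodes
has diameter at most $4\lambda\ell_k$.

(B) \emph{The ends of each resistor of $G_k$ are joined by a path of $H$
whose sites form a set of diameter at most $6\lambda\ell_k$.} This is clear
for $k=0$, and by induction for resistors inherited from $G_{k-1}$. A new
resistor corresponds to a path of $G_{k-1}$ through a piece. By (A) the
nodes of this path lie in some $U_Q$. Replacing each of its resistors by a
path of $H$, we stay within distance
$2\lambda\ell_k+6\lambda\ell_{k-1}\le3\lambda\ell_k$ of $x_Q$.

Since $6\lambda\ell_K<L-1$, no resistor of any $G_k$ joins the two
electrodes directly.

None of these networks is stored. Two routines produce the required parts on
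demand.

The routine $\Row_0(v)$ tells whether $v\in H$ and lists the resistors of
$H$ at $v$. For $k\ge1$ and $v\in V_{k-1}$, the routine $\Row_k(v)$ first
explores the component $W$ of $v$ in $G_{k-1}$ restricted to
$B(v,8\lambda\ell_k)$. To do so it calls $\Row_{k-1}(u)$ once for each
$u\in W$. If $v\in V_k$, it returns the resistors of $G_k$ at $v$. If not,
it returns the nodes of $V_k$ adjacent to the piece of $v$. It then frees
its workspace.

The explored data suffice for this. Let $u\in W$ be within $4\lambda\ell_k$
of $v$. Every $U_Q$ containing $u$ lies in $B(v,8\lambda\ell_k)$, so its
component $D\ni u$ lies in $W$. Thus $S(Q,D)$ can be computed, and we can
decide whether $u\in V_k$. By (A) and (B) such nodes $u$ include the
neighbors of $v$, the pieces which contain or adjoin $v$, and all nodes
adjacent to these pieces. Step (iii) can therefore be carried out for them.

The second routine, $\Seeds_k(Q)$, supplies starting points. It is defined
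for the \emph{bottom} cells, those which meet the bottom layer of $\Omega$.
For $Q=\{v\}$ it calls $\Row_0(v)$ and returns $v$ if $v\in H$. For $k\ge1$
it collects the output of $\Seeds_{k-1}$ on the bottom subcells of $Q$, and
calls $\Row_k(u)$ once for each collected node $u$. It returns those $u$
which belong to $V_k$, together with the nodes adjacent to the pieces of the
other $u$.

By induction and (A), the seeds returned for $Q$ lie within $5\lambda\ell_k$
of $Q$. Moreover, every node which $G_k$ joins to the bottom electrode is a
seed of some bottom $k$-cell. Indeed, either it was already so joined in
$G_{k-1}$, or it adjoins a piece containing a node which was.

\subsection{Dead ends removal}

This subsection concerns 2D only. A $k$-cell $Q$ with $1\le k\le K$ is
\emph{testable} if $B(x_Q,\ell_{k+1}+1)\subset\Omega$. Its annulus is the
plane region
\[
A_Q=\{z:\ 2\ell_k\le|z-x_Q|\le\ell_{k+1}\}.
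\]
The \emph{core} consists of the sites with
$3\ell_k\le|z-x_Q|\le\ell_{k+1}-\ell_k$. Regard the two boundary rings of
$A_Q$ as fully occupied. Let $\Gamma$ be the plane graph formed by the
occupied sites of $A_Q$ and the bonds between them which lie in $A_Q$.

A testable cell is \emph{dead} if no path of $\Gamma$ joins the rings, or if
some core site lies on all such paths. All other cells are \emph{alive}.
Define $H$ by deleting from the sample every site which belongs to a dead
cell of any level.

A self-avoiding path between the electrodes which visits a testable $Q$
contains two disjoint paths between its rings. So no such path visits a dead
cell. The current decomposes into flows along such paths, and therefore $H$
has conductance $\Sigma$.

Dead cells can be recognized by walking along hulls. A walker who arrives at
a site of $\Gamma$ leaves it by the next bond of $\Gamma$ in clockwise
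order. This rule permutes the directed bonds, and a step forwards or
backwards takes constant time. The cycles of the permutation are the
\emph{hulls}. Each runs along one face of $\Gamma$. I discard the two hulls
which run along the central hole and the exterior of $A_Q$.

Draw a horizontal ray from the point $o=x_Q+(0,1/2)$. For a hull
$w_0,w_1,\dots,w_m=w_0$, let $h_t$ be the signed number of crossings of the
ray during the first $t$ steps.

(C) \emph{A testable cell is dead if and only if some hull has $h_m\ne0$, or
visits a core site at two times with different values of $h$.}

Suppose that $h_m\ne0$. Push the hull slightly into its face. This gives a
closed curve in $A_Q$ which avoids $\Gamma$ and has nonzero winding number
about $o$. The curve separates the hole from the exterior, so no path joins
the rings. Suppose next that $w_t=w_{t'}=v$ and $h_t\ne h_{t'}$. Push the
stretch between these times into the face, keeping its ends at $v$. The
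resulting separating curve meets $\Gamma$ only at $v$, so all paths between
the rings pass through $v$.

Conversely, if no path joins the rings, the outer boundary walk of the
component of the inner ring is a hull with $h_m=\pm1$. Suppose instead that
such paths exist and all contain the core site $v$. Let $D$ and $D'$ be the
components of the inner and outer ring in $\Gamma-v$. They are distinct, and
both are adjacent to $v$. The graph $D^+$ induced on $D\cup\{v\}$ has $D'$
in its unbounded face, so its outer boundary walk visits $v$. It does so
only once, because $v$ is not a cut vertex of $D^+$. All other sites of
$D^+$ have the same bonds as in $\Gamma$. Read from $v$ to $v$, this walk is
therefore a stretch of a hull of $\Gamma$. It winds once around $o$, which
lies in a bounded face of $D^+$. If the stretch does not run through the
starting time of the hull, it gives the two required visits. If it does,
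either $h_m\ne0$ or the complementary stretch gives them. This proves (C).

Only hulls which cross the ray matter in (C). They are examined in two
steps, without marking any site.

\begin{quote}
(a) \emph{Select each hull once.} Number the directed bonds which cross the
ray. From each in turn, send two walkers along its hull in opposite
directions at equal speed. They give up if either reaches a directed bond
with a lower number. If they meet instead, the hull is selected. This is the
cycle-leader technique of Ref.~\cite{FMP}.

(b) \emph{Find repeated visits.} A \emph{pass} of the selected hull for a
$j$-cell $P$ is a maximal time interval spent in $B(x_P,\lambda\ell_j)$
which includes a visit to $P$. It is stored as its first directed bond, its
first value of $h$ and its duration. For each $(k-1)$-cell which meets the
core, trace the hull and list the passes. If the list is not empty, take the
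$b^2$ subcells one at a time, find their passes by retracing the listed
ones, and continue recursively. At a single core site, compare the values of
$h$ at all its visits.
\end{quote}

Step (b) misses no visit. The ball of a subcell lies in the ball of its
parent, so each pass for the subcell lies within a pass for the parent.

It remains to tell $\Row_0$ which sites belong to $H$. Each call $\Row_k(v)$
with $k\ge1$ begins by testing the testable $k$-cells within
$10\lambda\ell_k$ of $v$. There are at most $C$ of them, and the verdicts
are kept until the call returns. They cover all sites which $\Row_0$ can ask
about below this call, since
$1+\sum_{j\le k}8\lambda\ell_j\le9\lambda\ell_k$. If a chain of calls passes
level $k$ only through $\Seeds_k$, the sites concerned lie within
$10\lambda\ell_k$ of the bottom, and their $k$-cells are not testable. Thus
$\Row_0$ finds all the verdicts it needs on the stack.

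\subsection{The complete algorithm}

Start with $\Sigma=0$ and an empty list of nodes. For each bottom $K$-cell
$Q$, in order of increasing first coordinate, do the following.

\begin{enumerate}
\item Drop from the list all nodes lying more than $5\lambda\ell_K$ behind
$Q$ in the first coordinate.
\item Call $\Seeds_K(Q)$.
\item Take the seeds in turn. If a seed is not on the list, explore its
component in $G_K$, calling $\Row_K$ once per node. Eliminate this component
by Eq.~(\ref{e:star}), add the resulting conductance between the electrodes
to $\Sigma$, and put the nodes of the component on the list.
\end{enumerate}

The components of $G_K$ are connected in parallel. Each one which is
attached to the bottom electrode contains a seed. None is counted twice,
because a dropped node cannot be a seed of the current or a later cell. So
the output is the exact conductance.

As a safeguard, the run is abandoned if it lasts $n^3$ steps. In that case
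$\Sigma$ is found by plain elimination in $O(n^3)$ further steps.

\section{Performance scaling results}

Let $\pi(y)$ be the probability that a given site is connected to distance
$y$, with $\pi(0)=1$.

\medskip\noindent\textbf{Theorem.}
\emph{Assume (P1), and in 2D also (P2). Let $M\ge L$ and
$\ln\ln M=o(\ln L)$, and put
\[
F=\exp\!\left[C(\ln L)^{2/3}(\ln\ln M)^{1/3}\right]=L^{o(1)} .
\]
The algorithm returns $\Sigma$ for every sample. It uses at most $F$ words
of memory, both on average and with probability at least $1-2n^{-4}$. Its
mean running time $\langle T\rangle$ satisfies}
\begin{equation}\label{e:main}
\frac{\langle T\rangle}{M}\le F\,L^{1-\alpha}\quad\text{(2D)},\qquad
\frac{\langle T\rangle}{M}\le F\,L\sum_{y=0}^{L-1}\pi(y)\quad\text{(3D)}.
\end{equation}
\emph{In particular, $\langle T\rangle/M\le L^{3/4+o(1)}$ on the triangular
lattice.}
\medskip

The proof occupies the next two subsections.

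\subsection{Cost of the decimation}

Let the sample be regular. I first show that each $k$-cell contains at most
\begin{equation}\label{e:s}
s_k=(CN)^k
\end{equation}
nodes of $V_k$. This is clear for $k=0$. For a $k$-cell $Q$, let $X$ be the
set given by (R1) for $x=x_Q$ and $r=\ell_k$. By (B), every exit of $U_Q$ is
farther than $2\lambda\ell_k-6\lambda\ell_{k-1}\ge\lambda\ell_k$ from $x_Q$.
A path of $G_{k-1}$ from $Q$ to an exit thus yields, again by (B), a walk in
$H$ which meets $X$. So the path contains a node within
$6\lambda\ell_{k-1}$ of $X$.

Let $Y$ be the set of all nodes of $V_{k-1}$ within that distance of $X$.
Then $|Y|\le CNs_{k-1}$, and $Y\cap D$ is an admissible cut in step (i). The
components $D$ are disjoint, so $\sum_D|S(Q,D)|\le|Y|$. Each $k$-cell meets
at most $C$ of the balls $U_Q$. None of these constants depends on $k$, and
Eq.~(\ref{e:s}) follows.

By Eqs.~(\ref{e:small}) and (\ref{e:s}), a call of either routine handles at
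most $Cb^ds_K\lesssim1$ distinct nodes. Apart from subcalls and tests, its
time and workspace are polynomial in this bound, and hence $\lesssim1$. The
stack holds at most $2K+2$ calls. By (R2), a component of $G_K$ and the list
of Sec.~II\,C each fit into $CNb^d$ cells of level $K$. They too contain
$\lesssim1$ nodes. Apart from the tests, the total memory is therefore
$\lesssim1$.

The price of not storing the networks is repetition. Let $m_k$ be the
largest number of times that $\Row_k$ is called with one and the same
argument $u$. At most $C$ of these calls come from $\Seeds_k$, whose cell
must lie within $5\lambda\ell_k$ of $u$. The main program makes at most one
call, at level $K$. Hence $m_K\le C$.

For $k<K$ the other calls come from $\Row_{k+1}(v)$ with
$|v-u|\le8\lambda\ell_{k+1}$. At most $Cs_{k+1}$ such $v$ belong to
$V_{k+1}$, and each is an argument at most $m_{k+1}$ times. At most
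$Cb^ds_k$ belong to $V_k\setminus V_{k+1}$. These are passed to $\Row_{k+1}$
only by $\Seeds_{k+1}$, so at most $C$ times each. Thus
\begin{equation}\label{e:m}
m_k\le Cs_K\,(m_{k+1}+b^d),\qquad\text{whence}\qquad
m_k\le b^d(2Cs_K)^{K+1}\lesssim1 .
\end{equation}

Let $H_*$ be the set of sites connected within $H$ to the bottom layer. By
(B), every argument of a $\Row$ call lies in $H_*$ or in the bottom layer.
The routine $\Seeds$ is called once per bottom cell. So, apart from the
tests,
\begin{equation}\label{e:T}
T\lesssim|H_*|+ML^{d-2}.
\end{equation}

In 3D there are no tests, and a site at height $y+1$ belongs to $H_*$ with
probability at most $\pi(y)$. Equation (\ref{e:T}) also gives $T\lesssim n$,
so the safeguard is never used on a regular sample. By Eq.~(\ref{e:reg}),
irregular samples add only $O(n^3n^{-4})$ to the mean time and memory. This
proves the theorem in 3D.

\subsection{Cost in two dimensions}

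We need the size of $H$, the cost of one test, and the frequency of the
tests.

\emph{Size of $H$.} Every path between the rings crosses the core. By
Menger's theorem, the core of a testable cell which is alive has two
disjoint occupied crossings. By (P2) this has probability at most
$Cb^{-\alpha}$.

The cells of different levels which contain a site $u$ have disjoint annuli.
Indeed, if $Q'$ is the parent of the $i$-cell $Q$, then $A_Q$ and its hole
lie in $B(x_{Q'},2\ell_{i+1}-\ell_i)$, inside the hole of $A_{Q'}$. The
states of these cells are thus independent. Let $y(u)$ be the distance from
$u$ to the complement of $\Omega$. For $i\ge1$ the $i$-cell of $u$ is
testable whenever $2\ell_{i+1}\le y(u)$. Hence, for $j\ge1$,
\begin{equation}\label{e:alive}
\mathrm{Prob}(\text{all cells of $u$ of level $\ge j$ are alive})
\le C^K\left(\frac{2b\ell_j}{y(u)}\right)^{\alpha}
\lesssim\left(\frac{\ell_j}{y(u)}\right)^{\alpha}.
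\end{equation}
Since $M\ge L$ and $\alpha<1$,
\begin{equation}\label{e:sum}
\sum_{u\in\Omega}y(u)^{-\alpha}\le CML^{1-\alpha}.
\end{equation}
Taking $j=1$ we find $\langle|H|\rangle\lesssim ML^{1-\alpha}$. This bounds
the mean of the right side of Eq.~(\ref{e:T}) as required.

\emph{One test.} Let $Q$ be a testable $k$-cell in a regular sample. Let
$\Lambda_Q$ be the total length of the hulls which cross its ray. Consider
one such hull, of length $m$. The searches of step (a) which are still
running after $t$ steps started more than $t$ steps apart, so there are at
most $m/t$ of them. Step (a) thus costs $O(m\ln m)\lesssim m$ for this hull.

In step (b) the initial tracings cost at most $Cb^4m$. Every listed pass is
retraced at most $b^2$ times. On each level, a given time belongs to passes
of at most $(2\lambda+1)^2$ cells. Step (b) therefore costs at most
$C(b^4+Kb^2)m\lesssim m$. Including the scan of the ray, the test takes time
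$\lesssim\ell_k+\Lambda_Q$.

The balls used in step (b), even when enlarged by one spacing, avoid the two
artificial rings, because $(\lambda+2)\ell_{k-1}<\ell_k$. Take a pass for a
$j$-cell $P$ which does not end at time $m$. Together with the following
step, it contains a truly occupied path from $P$ to the exterior of
$B(x_P,\lambda\ell_j)$. It therefore visits the set given by (R1). These
prolonged passes are disjoint in time. A hull uses each directed bond at
most once, so it visits a site at most seven times in $[0,m]$. Thus a list
holds at most $7N+1$ passes. At most $K$ lists exist at once, and the test
needs $O(KN)\lesssim1$ words.

Next I bound the mean of $\Lambda_Q$ over all samples. Let $u$ be a site at
distance $r\ge5$ from the union of the rings and the ray, lying on a hull
which crosses the ray. The hull itself contains an occupied path from $u$ to
distance $r-3$. Now push the hull into its face, avoiding lattice sites, and
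follow it from $u$. Away from the rings, each lattice bond which this curve
crosses has a vacant end. Two successively crossed bonds belong to one
plaquette, so their vacant ends coincide or are adjacent on the matching
lattice. This gives a vacant path from $B(u,1)$ to distance $r-3$. By (P2)
the two paths exist with probability at most $Cr^{-\alpha}$. For each
integer $r$ there are at most $C\ell_{k+1}$ sites at a distance in
$[r,r+1)$, so
\begin{equation}\label{e:hull}
\langle\ell_k+\Lambda_Q\rangle
\le C\ell_{k+1}\sum_{r=1}^{\ell_{k+1}}r^{-\alpha}
\lesssim\ell_k^{2-\alpha}.
\end{equation}

\emph{Frequency of the tests.} By Eqs.~(\ref{e:s}) and (\ref{e:m}), a cell
$Q$ of a regular sample is tested $\lesssim1$ times. It is tested only if a
site of $H$ lies within $10\lambda\ell_k$ of $Q$. This implies the event
$E_Q$ that some site $u$ within that distance has all its cells of level
$\ge k+2$ alive.

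These sites $u$ belong to at most four $(k+2)$-cells, and they satisfy
$y(u)\ge y(x_Q)/2$. Equation (\ref{e:alive}) then gives
$\mathrm{Prob}(E_Q)\lesssim[\ell_k/y(x_Q)]^\alpha$. The annuli of level
$\ge k+2$ around $u$ stay at distance at least $\ell_{k+2}$ from $u$, so
they do not meet $A_Q$. Hence $E_Q$ is independent of $\Lambda_Q$.

Regular samples thus contribute to the mean cost of all tests of level $k$ at
most $b^C$ times
\begin{equation}
\sum_Q\mathrm{Prob}(E_Q)\,\langle\ell_k+\Lambda_Q\rangle
\lesssim\sum_Q\ell_k^2\,y(x_Q)^{-\alpha}\le CML^{1-\alpha}.
\end{equation}
The sums run over the testable $k$-cells, and the last step is
Eq.~(\ref{e:sum}). There are $K\lesssim1$ levels.

Finally, $\Lambda_Q\le C\ell_{k+1}^2$ always holds. So $T\lesssim n$ on
every regular sample, and the safeguard is not used there. Irregular samples
are negligible as in 3D. This completes the proof of the theorem.

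\subsection{Rounding errors}

The small memory does not rely on very long numbers. Equation
(\ref{e:star}) contains no subtraction, a feature known to make elimination
stable \cite{GTH}. Use floating-point numbers of relative precision $\eta$.
Perform all eliminations and sums in lexicographic order, so that repeated
calls give identical values.

A rounded elimination of a node of degree $q$ is an exact one followed by a
change of each conductance by a factor within $e^{\pm Cq\eta}$. By
Dirichlet's principle, the power dissipated at any given terminal voltages
changes by a factor in the same range. In a regular sample each piece, and
each component of $G_K$, needs $\lesssim1$ eliminations with $q\lesssim1$.
The powers of different pieces add, so their relative errors do not
accumulate. The $K+1$ stages and the final sum of at most $n$ positive terms
thus change $\ln\Sigma$ by $\lesssim n\eta$.

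Every nonzero conductance which occurs is at most $6n$. It is also at least
$6^{-n}$, since it is a sum over walks in $H$ weighted by the inverse
degrees of their interior sites, and this sum includes a self-avoiding walk.
Words of $O(\ln(n/\epsilon))$ bits therefore give $\Sigma$ with relative
error $\epsilon$.

\subsection{Comparison with earlier algorithms}

Table~\ref{t:1} collects the exponents. In 3D, any bound
$\pi(y)\le Cy^{-\rho}$ with $\rho<1$ turns Eq.~(\ref{e:main}) into
$L^{2-\rho+o(1)}$. For bond percolation some $\rho>0$ is provided by
Refs.~\cite{Feng,GLZ}. The table uses the numerical estimate
$\rho=\beta/\nu\approx0.477$ \cite{Wang}, for which
$2-\rho=d_f-1\approx1.52$.

\begin{table}[ht]
\caption{\label{t:1}Time per slice and memory, up to factors $L^{o(1)}$.
The times in the first row are the fits reported in Ref.~\cite{Bab}. The
second and third rows refer to blocks of side $L$, with the time divided by
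$L$. The exponent $3/4$ is proved for the triangular lattice. Its use for
the square lattice assumes universality.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Method & 2D time & 2D memory & 3D time & 3D memory\\ \hline
TM on spanning clusters \cite{Bab}
 & $L^{1.64}$ & $L^{1.79}$ & $L^{2.40}$ & $L^{3.0}$\\
Backbone and bond propagation \cite{Gra}
 & $L$ & $L^{2}$ & -- & --\\
Cluster growth and iterative solver
 & $L^{0.896}$ & $L^{1.896}$ & $L^{1.52}$ & $L^{2.52}$\\
This work
 & $L^{3/4}$ & $L^{o(1)}$ & $L^{1.52}$ & $L^{o(1)}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $M=L$ on the triangular lattice the total time is at most
$L^{7/4+o(1)}$. This equals the best proved bound known to me for the number
of sites that must be inspected merely to decide whether the sample conducts
\cite{SS,PSSW}. A smaller exponent for the conductance would improve that
bound as well.

\section{Conclusion}

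The conductance of a critical strip or bar can be calculated exactly with
memory smaller than any power of its width. In 3D this is achieved with the
time exponent of cluster growth. In 2D the time is governed by the hull
dimension $7/4$ instead of the cluster dimension $91/48$.

The 2D bounds use only established theorems. The 3D bounds rest on
Ref.~\cite{GLZ} for bond percolation and are conditional on (P1) for site
percolation. The results are asymptotic. I have not implemented the
algorithm, and the factor $F$ is large, so I do not claim a gain at the
widths simulated today. Reducing $F$ to a power of $\ln n$ is the natural
next problem.

\end{document}
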